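\documentclass{amsart}

\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{ntn}{Notation}[section]
\newtheorem{dfn}[ntn]{Definition}
\theoremstyle{plain}
\newtheorem{lem}[ntn]{Lemma}
\newtheorem{thm}[ntn]{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[ntn]{Remark}
\newtheorem{exa}[ntn]{Example}

\newcommand{\del}{\partial}
\newcommand{\de}{{\mathrm d}}
\newcommand{\calD}{\mathscr{D}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\calO}{\mathscr{O}}
\newcommand{\frakp}{{\mathfrak p}}
\newcommand{\frakq}{{\mathfrak q}}
\newcommand{\x}{{\mathfrak x}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\schluss}{\hfill\ensuremath{\diamond}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\hight}{ht}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\Var}{Var}

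\numberwithin{equation}{section}

\begin{document}

\title[The Liouville complex and the annihilator of $f^s$]
{The Liouville complex and the annihilator of $f^s$: a short proof of Walther's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a tame, Saito-holonomic, strongly Euler-homogeneous germ $f$, Walther proved that the Liouville complex is a resolution, that the Liouville ideal is a Cohen--Macaulay prime, and that the annihilator of $f^s$ is generated by derivations. We give a short proof under the same hypotheses, for reduced and non-reduced $f$ alike. The Liouville ideal kills the cohomology of the complex, and a rank count bounds the heights of the primes containing it. Exactness, integrality and Cohen--Macaulayness then follow together from the Auslander--Buchsbaum formula, without local product decompositions or induction on strata.
\end{abstract}

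\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f$ be a non-constant holomorphic function, possibly with repeated factors, on a connected complex manifold $X$ of dimension $n$. Choose coordinates $x_1,\ldots,x_n$ at a point $\x\in X$, and put
\[
R=\calO_{X,\x},\qquad D=\calD_{X,\x},\qquad S=R[y_1,\ldots,y_n],\qquad f_j=\del_j\bullet f.
\]
We view $S$ as the graded ring of $D$ for the order filtration and write $\sigma$ for the principal symbol, so that $y_j=\sigma(\del_j)$. This note concerns three objects.
\begin{enumerate}
\item The \emph{annihilators} $\ann_D(f^s)$ and $\ann_{D[s]}(f^s)$ of the element $f^s$ of $R[f^{-1},s]f^s$, on which derivations act by the chain rule. Both contain the module $\Der_{X,\x}(-\log_0f)$ of vector fields $\delta$ with $\delta\bullet f=0$.
\item The \emph{Liouville ideal} $\calL_f\subseteq S$, generated by the symbols of these vector fields.
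\item The \emph{Liouville complex} $C_f^\bullet$. With $\Omega^i=\Omega^i_{X,\x}$, its terms are
\[
C^i_f=Z^i\otimes_RS,\qquad Z^i=\ker\left(\de f\wedge(-)\colon\Omega^i\to\Omega^{i+1}\right),
\]
and its differential is the wedge product with $\lambda=\sum_j y_j\,\de x_j$. This is the stalk of the complex in \cite[Def.~3.3]{Walther}, after trivializing a line bundle.
\end{enumerate}

\subsubsection*{Walther's theorem}
We prove the main result of \cite{Walther} on this complex, together with its consequence for $f^s$; these are Theorems 1.1 and 1.2 there. The hypotheses are recalled in Definition~\ref{dfn-hyp}.

\begin{thm}\label{thm-main}
Let $f$ be tame, Saito-holonomic and strongly Euler-homogeneous, and suppose $f(\x)=0$ or $\de f(\x)\neq0$. Then the $S$-modules $C^i_f$ are reflexive, $C^0_f=0$, and
\[
0\to C^1_f\to C^2_f\to\cdots\to C^n_f\to S/\calL_f\to0
\]
is exact. The ring $S/\calL_f$ is a Cohen--Macaulay domain of dimension $n+1$, isomorphic to the Rees algebra of the ideal $(f_1,\ldots,f_n)$.
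\end{thm}

The points $\x$ allowed here are exactly those at which there is an \emph{Euler field}, that is, a germ of a vector field $E$ with $E\bullet f=f$. They form a neighborhood of $\Var(f)$. The condition on $\x$ is implicit in \cite{Walther}, compare Remark~3.12(5) there. It is needed because the hypotheses say nothing about critical points on other level sets of $f$; see Example~\ref{exa-off}.

\begin{thm}\label{thm-ann}
In the situation of Theorem~\ref{thm-main}, let $E$ be any Euler field at $\x$. Then
\begin{align*}
\ann_D(f^s)&=D\cdot\Der_{X,\x}(-\log_0f),\\
\ann_{D[s]}(f^s)&=D[s]\cdot\Der_{X,\x}(-\log_0f)+D[s]\cdot(E-s).
\end{align*}
\end{thm}

\subsubsection*{The method}
Walther obtains Theorem~\ref{thm-main} in three stages. Exactness \cite[Thm.~3.9]{Walther} is proved by induction on $n$, starting from a separate argument for $n\le3$. The inductive step splits the divisor as a product along a stratum. This requires checking that the hypotheses pass to a slice, and following the complex through changes of coordinates and of the defining equation. Cohen--Macaulayness \cite[Thm.~3.16]{Walther} is then read off a double complex, and integrality \cite[Thm.~3.17]{Walther} takes a second induction on strata. The theorem is an input to \cite{Bath-powers,BathDakin}, and the same kind of induction is applied to a related complex in \cite[Prop.~4.8]{Bath-C3}.

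These inductions serve to shrink the support of an obstruction to a point of $X$. We measure supports in $\operatorname{Spec}S$ instead, where they are small enough from the start. The cohomology of $C_f^\bullet$ is killed by $\calL_f$, so its support has codimension at least $n-1$, while tameness gives the first nonzero $H^i(C_f^\bullet)$ an associated prime of height less than $i$. The same estimate at $i=n$ shows that $\calL_f$ is a Cohen--Macaulay prime. Thus one argument replaces all three stages, and neither $X$ nor $f$ is ever changed. Beyond basic dimension theory and coherence, we quote only Saito's description of the logarithmic strata and the Auslander--Buchsbaum formula.

\subsubsection*{Sources of the ideas}
The ingredients have precedents, and our contribution is the way they are combined. As Walther notes, $C_f^\bullet$ is an approximation complex of Herzog, Simis and Vasconcelos \cite{HSV}. It is familiar in their theory that the homology of this complex is a module over the symmetric algebra. Moreover, Lemmas~\ref{lem-rank} and~\ref{lem-complex}(2) correspond to the conditions $G_\infty$ and sliding depth in their criterion for linear type, which we do not use. The rank count goes back to K.~Saito \cite[\S3]{Saito}, and del Valle Rodr\'iguez \cite{delValle} has characterized holonomicity and strong Euler-homogeneity by such ranks. The splitting by an Euler field is from \cite[Lem.~3.11]{Walther}, and is reproved below. Our induction along the complex is a variant of the proof of the Acyclicity Lemma \cite{PS}. Primality is deduced from unmixedness in \cite{Walther} and, for an analogous ideal attached to tame arrangements, in \cite{CDFV}. The passage from the Rees algebra to the annihilator is standard; see \cite{CN} and \cite[Lem.~3.25]{Walther}.

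\section{Logarithmic strata and Euler fields}

Let $\Der_X(-\log f)$ be the sheaf of vector fields $\delta$ with $\delta\bullet f\in\calO_X\cdot f$. By the product rule it depends only on the reduced divisor $\Var(f)$. According to \cite[(3.2)]{Saito}, $X$ is partitioned into connected immersed submanifolds, the \emph{logarithmic strata}, whose tangent space at any point consists of the values at that point of the germs in $\Der_X(-\log f)$.

\begin{dfn}\label{dfn-hyp}
The function $f$ is
\begin{itemize}
\item \emph{Saito-holonomic} if the logarithmic strata form a locally finite family;
\item \emph{strongly Euler-homogeneous} if at each $\x'\in\Var(f)$ it has an Euler field $E_{\x'}$ that vanishes at $\x'$;
\item \emph{tame} if, for all $i$, every stalk of
\[
\Omega^i_X(\log f)=\{\omega\in f^{-1}\Omega^i_X\mid \de f\wedge\omega\in\Omega_X^{i+1}\}
\]
has projective dimension at most $i$.
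\end{itemize}
\end{dfn}

\begin{ntn}
From now on $f$ and $\x$ are as in Theorem~\ref{thm-main}, and $E$ is an Euler field at $\x$. (If $f_j(\x)\neq0$, then $(f/f_j)\del_j$ is one.) Choose a coordinate neighborhood $U$ of $\x$ that meets finitely many strata, and on which the coherent sheaf $\Der_X(-\log_0f)$ of vector fields killing $f$ has generators $\delta_1,\ldots,\delta_r$. Let $M$ be the $r\times n$ matrix of their coefficients.
\end{ntn}

Apart from providing $E$, the first two hypotheses enter only through the next lemma.

\begin{lem}\label{lem-rank}
If $\frakp$ is a prime of $R$ containing $f$, then the rank of $M$ modulo $\frakp$ is at least $d=\dim R/\frakp$.
\end{lem}
\begin{proof}
Let $\x'\in U\cap\Var(f)$ and $\delta\in\Der_{X,\x'}(-\log f)$. The vector field
\[
\delta-\frac{\delta\bullet f}{f}\,E_{\x'}
\]
kills $f$ and has the same value at $\x'$ as $\delta$. So the rank of $M(\x')$ is the dimension of the stratum through $\x'$.

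Suppose all $d\times d$ minors of $M$ lie in $\frakp$. They then vanish on a representative $W\subseteq U\cap\Var(f)$ of the $d$-dimensional analytic germ defined by $\frakp$. Hence $W$ is covered by finitely many strata of dimension less than $d$. This is impossible, since the $2d$-dimensional Hausdorff measure is zero on such strata and positive on $W$.
\end{proof}

\section{The Liouville complex}

\subsection{The ideal}
Let $P$ be the kernel of the graded $R$-algebra map $S\to R[t]$ with $y_j\mapsto f_jt$. It is a homogeneous prime containing $\calL_f$, and $S/P$ is the Rees algebra of $(f_1,\ldots,f_n)$. Since $P\cap R=0$, the height of $P$ can be computed over the fraction field of $R$, where the map becomes surjective. Thus $\hight P=n-1$. As $S$ is regular of dimension $2n$, and $P$ lies in its homogeneous maximal ideal, which has height $2n$, we get $\dim S/P=n+1$.

\begin{lem}\label{lem-ideal}\leavevmode
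\begin{enumerate}
\item Each element of $P/\calL_f$ is killed by a power of $f$.
\item A prime $\frakq\supseteq\calL_f$ of $S$ has height at least $n-1$. If $f\in\frakq$, it has height at least $n$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The field $f\del_j-f_jE$ kills $f$, so $fy_j\equiv f_j\sigma(E)$ modulo $\calL_f$. For $F\in P$ homogeneous of degree $m$, this gives
\[
f^mF=F(fy_1,\ldots,fy_n)\equiv F(f_1,\ldots,f_n)\,\sigma(E)^m=0\pmod{\calL_f}.
\]

(2) If $f\notin\frakq$, then $\frakq\supseteq P$ by (1). If $f\in\frakq$, put $\frakp=\frakq\cap R$ and $d=\dim R/\frakp$, and let $\kappa$ be the fraction field of $R/\frakp$. The prime $\frakq\kappa[y]$ contains the images of $\sigma(\delta_1),\ldots,\sigma(\delta_r)$. By Lemma~\ref{lem-rank}, these include $d$ independent linear forms. Therefore
\[
\hight\frakq\geq\hight\frakp+\hight(\frakq\kappa[y])\geq(n-d)+d=n.\qedhere
\]
\end{proof}

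\subsection{The complex}
Write $\iota_\delta$ for contraction with a vector field $\delta$, extended $S$-linearly to $\Omega^\bullet\otimes_RS$. Since $\iota_\delta$ is an antiderivation,
\begin{align}
\de f\wedge\iota_\delta\omega+\iota_\delta(\de f\wedge\omega)&=(\delta\bullet f)\,\omega,\label{eqn-df}\\
\lambda\wedge\iota_\delta\omega+\iota_\delta(\lambda\wedge\omega)&=\sigma(\delta)\,\omega.\label{eqn-lambda}
\end{align}

\begin{lem}\label{lem-complex}\leavevmode
\begin{enumerate}
\item The ideal $\calL_f$ kills every $H^i(C^\bullet_f)$, and $H^n(C^\bullet_f)\cong S/\calL_f$.
\item We have $C^0_f=0$. For $1\le i\le n$, the module $C^i_f$ is reflexive and satisfies $\pdim_SC^i_f\le i-1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $\delta\bullet f=0$, then $\iota_\delta$ maps $C^i_f$ to $C^{i-1}_f$ by \eqref{eqn-df}. So, by \eqref{eqn-lambda}, multiplication by $\sigma(\delta)$ is null-homotopic on $C^\bullet_f$.

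The module $C^n_f$ is free on $\de x=\de x_1\wedge\cdots\wedge\de x_n$. Each element of $\Omega^{n-1}$ is $\iota_\delta\de x$ for a unique $\delta$, and by \eqref{eqn-df} it lies in $Z^{n-1}$ precisely when $\delta\bullet f=0$. By \eqref{eqn-lambda}, the image of $C_f^{n-1}$ in $C_f^n$ is then $\calL_f\,\de x$.

(2) As $\de f\ne0$ in $\Omega^1$, we have $Z^0=0$. Each $C^i_f$ is the kernel of a map of finite free modules over the domain $S$, and so is reflexive. For $\zeta\in Z^i$, equation \eqref{eqn-df} gives $\de f\wedge(\iota_E\zeta/f)=\zeta$. Hence $\zeta\mapsto\iota_E\zeta/f$ is a right inverse of
\[
\de f\wedge(-)\colon\Omega^{i-1}_{X,\x}(\log f)\to Z^i.
\]
So $Z^i$ is a direct summand of $\Omega^{i-1}_{X,\x}(\log f)$, and $\pdim_RZ^i\le i-1$ by tameness. This bound persists under the flat extension $R\to S$.
\end{proof}

\subsection{Exactness, integrality and Cohen--Macaulayness}
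For a finitely generated module $N$ over the regular ring $S$ and a prime $\frakq$ in its support, the Auslander--Buchsbaum formula \cite[Thm.~1.3.3]{BH} states that $\depth N_\frakq+\pdim_{S_\frakq}N_\frakq=\hight\frakq$. In particular,
\begin{equation}\label{eqn-AB}
\hight\frakq\le\pdim_SN\qquad\text{for all }\frakq\in\Ass N.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $Q^i$ be the cokernel of $C^{i-1}_f\to C^i_f$, so that we have exact sequences
\begin{equation}\label{eqn-four}
0\to H^i(C^\bullet_f)\to Q^i\to C^{i+1}_f\to Q^{i+1}\to0.
\end{equation}
We claim that $\pdim_SQ^i\le i-1$ for $1\le i\le n$. For $Q^1=C^1_f$ this is Lemma~\ref{lem-complex}(2). Assume the claim for some $i<n$. An associated prime of $H^i(C^\bullet_f)$ is associated to $Q^i$, so its height is at most $i-1\le n-2$ by \eqref{eqn-AB}. But it contains $\calL_f$ by Lemma~\ref{lem-complex}(1), so its height is at least $n-1$ by Lemma~\ref{lem-ideal}(2). There is thus no such prime, and $H^i(C^\bullet_f)=0$. Now \eqref{eqn-four} yields
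\[
\pdim_SQ^{i+1}\le\max\{\pdim_SC^{i+1}_f,\ 1+\pdim_SQ^i\}\le i.
\]
This proves the claim, and with it the exactness of the sequence in the theorem.

For $i=n$ the claim reads $\pdim_S(S/\calL_f)\le n-1$. By \eqref{eqn-AB} and Lemma~\ref{lem-ideal}(2), no associated prime of $S/\calL_f$ contains $f$. So $f$ is a nonzerodivisor on $S/\calL_f$, and Lemma~\ref{lem-ideal}(1) gives $\calL_f=P$. Hence $S/\calL_f$ is the Rees algebra, a domain of dimension $n+1$. It is Cohen--Macaulay because, for every prime $\frakq\supseteq P$,
\[
\depth(S/P)_\frakq\ge\hight\frakq-(n-1)=\hight\frakq-\hight P\ge\dim(S/P)_\frakq.\qedhere
\]
\end{proof}

\subsection{The annihilator of $f^s$}

\begin{proof}[Proof of Theorem~\ref{thm-ann}]
The inclusions ``$\supseteq$'' are clear. Let $A\in\ann_D(f^s)$ be nonzero, of order $m$, with symbol $F$. By the chain rule,
\[
0=A\bullet f^s=\left(s^mf^{-m}F(f_1,\ldots,f_n)+\text{terms of lower degree in }s\right)f^s.
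\]
So $F\in P=\calL_f$. Thus $m\geq1$ and $F=\sum_kF_k\,\sigma(\delta_k)$ with $F_k$ homogeneous of degree $m-1$. Lift each $F_k$ to an operator $A_k$ of order at most $m-1$. Then $A-\sum_kA_k\delta_k$ kills $f^s$ and is zero or of order less than $m$. The first equality follows by induction on $m$.

Since $s$ is central, $s^k-E^k\in D[s]\cdot(E-s)$ for all $k$. So every element of $D[s]$ is congruent to an element of $D$ modulo $D[s]\cdot(E-s)$. As $E-s$ kills $f^s$, the second equality follows from the first.
\end{proof}

\begin{rmk}
Suppose $X$ and $f$ come from a smooth $\CC$-variety and a regular function on it. The modules $Z^i$, $\Der_{X,\x}(-\log_0f)$ and $P$ are kernels, so their formation commutes with the faithfully flat map from the algebraic local ring at $\x$ to $R$. Exactness, the equality $\calL_f=P$, the bound on $\pdim_S(S/\calL_f)$ and the relation $f\in(f_1,\ldots,f_n)$ all descend along this map. The remaining arguments apply unchanged, so both theorems hold in the algebraic category too.\schluss
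\end{rmk}

\begin{exa}\label{exa-off}
We show that the condition on $\x$ in Theorem~\ref{thm-main} cannot be omitted. On $\CC^3$, let $g=x_1x_2(x_1+x_2)(x_1+x_2x_3)$ and $f=1+g$. Since $(x_1\del_1+x_2\del_2)\bullet f=4g$, the differential $\de f$ vanishes nowhere on $\Var(f)$. So $f$ has all three properties of Definition~\ref{dfn-hyp}.

Now take $\x=0$. The ideals $\calL_f$ and $P$ depend only on $\de f=\de g$, and $g$ has an Euler field. If $\calL_f$ were prime, the proof of Lemma~\ref{lem-ideal}(1) applied to $g$ would therefore give $\calL_f=P$. However, the logarithmic vector fields of $g$ vanish on the $x_3$-axis, along which the cross-ratio of its four branches varies; see \cite[Ex.~2.4]{Walther}. Hence $\calL_f\subseteq(x_1,x_2)S$. This prime of height two cannot contain $P$, which also has height two and meets $R$ in zero. So $\calL_f$ is not prime at the origin.\schluss
\end{exa}

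\end{document}
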